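\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\clspan}{\overline{\operatorname{span}}}
\title[The square of the Dunford--Pettis ideal]
{The square of the Dunford--Pettis ideal and Wiener's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Nasseri's theorem that the closed square of the
Dunford--Pettis ideal of $\B(L^1(0,1))$ contains the representable operators
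properly and is properly contained in the Dunford--Pettis ideal. We obtain the
full statement, including the exact distance formula, the complemented copy of
$L^1$ in the quotient, and the absence of one-sided approximate identities.
The proof works with Fourier coefficients and rests on Fej\'er means, Fatou's
lemma and Wiener's lemma. It needs no lattice theory of operators,
disintegration theorem or measurable selection. A half-page construction of the
required independent set makes the account self-contained.
\end{abstract}
\maketitle

\section{Introduction and main results}

Johnson, Pisier and Schechtman \cite{JPS} asked whether $\B(L^1[0,1])$ has a
proper closed ideal, besides three classical ones, that is \emph{large}, meaning
that some member of it is not strictly singular. Johnson and Schechtman \cite{JS}
asked whether the Dunford--Pettis operators on $L^1[0,1]$ admit a right
approximate identity. Nasseri \cite{Nas} recently answered the first question
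positively and the second negatively. The purpose of this note is to prove his
two main theorems by a simpler argument.

Scalars are complex. Let $m$ be the Haar probability on $\T=\mathbb R/\Z$, and
identify $L^1[0,1]$ with $X=L^1(\T,m)$. We denote by $\D$ the closed ideal of
\emph{Dunford--Pettis} operators on $X$, those sending weakly null sequences to
norm-null ones, and we put
\[
 \I_2=\clspan\{ST:S,T\in\D\}.
\]
This is a closed two-sided ideal of $\B(X)$ contained in $\D$. We denote by $\G$
the ideal of \emph{representable} operators, those of the form
$f\mapsto\int f(y)k(y)\,dm(y)$ with $k:\T\to X$ bounded and strongly measurable.
By the Lewis--Stegall theorem \cite[Section~III.1]{DU}, these are exactly the
operators that factor through $\ell^1$.

\begin{theorem}[Nasseri]\label{thm:ai}
Some positive operator $R\in\D$ of norm one satisfies $\|R-RT\|\geq1$ and
$\|R-TR\|\geq1$ for all $T\in\D$. Hence $\D$ has no right and no left
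approximate identity, bounded or unbounded.
\end{theorem}

Let $M(\T)$ be the space of complex Borel measures with the variation norm. Write
$e_n(x)=e^{2\pi inx}$, $\widehat\mu(n)=\int e_{-n}\,d\mu$ and $C_\mu f=\mu*f$, so
that $\|C_\mu\|\leq\|\mu\|$. A measure is \emph{Rajchman} if $\widehat\mu(n)\to0$
as $|n|\to\infty$. For compact $P\subseteq\T$, the Rajchman measures supported in
$P$ form a Banach space $M_0(P)$. An infinite set $P\subseteq\T$ is
\emph{strongly independent} if $\sum_jn_jp_j\ne0$ whenever $p_1,\dots,p_r\in P$
are distinct and $n_1,\dots,n_r$ are nonzero integers, $r\geq1$.

\begin{theorem}[Nasseri]\label{thm:square}
Some compact, perfect, strongly independent set $P\subseteq\T$ carries a Rajchman
probability. For every such set the following hold.
\begin{enumerate}
\item[(i)] $\dist(C_\mu,\I_2)=\|\mu\|$ for all $\mu\in M_0(P)$.
\item[(ii)] $\G\subsetneq\I_2\subsetneq\D$.
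\item[(iii)] The map $\mu\mapsto C_\mu+\I_2$ is an isometry of $M_0(P)$ onto a
contractively complemented subspace of $\D/\I_2$.
\item[(iv)] $L^1[0,1]$ is isometric to a contractively complemented subspace of
$\D/\I_2$.
\end{enumerate}
\end{theorem}

Since $\G$ contains a projection onto a copy of $\ell^1$, the ideal $\I_2$ is
large. By (ii) it differs from the three classical examples, which are $\G$, $\D$
and the maximal ideal.

The plan of the proof is Nasseri's. One attaches a measure $\sigma(W)$ to each
operator $W$, and shows that for $S,T\in\D$ the measure $\sigma(ST)$ is an
integral of convolutions of atomless measures, so that it vanishes on $P$. The
difficulty lies in this step. In \cite{Nas}, $\sigma$ comes from averaging over
translations and Wendel's multiplier theorem. The factors are then reduced to
positive operators by Bourgain's theorem that $\D$ is a solid sublattice
\cite{Bou}, represented by measures on $\T^2$, and disintegrated in both
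directions. Atoms are excluded by measurable selection, a second use of
Bourgain's theorem, and a separate Rademacher construction for each direction.

We replace all of this by the identity
\begin{equation}\label{eq:identity}
 \int_\T (STe_n)\,e_{-n}\,dm=\int_\T (S^*e_{-n})(z)\,(Te_n)(z)\,dm(z).
\end{equation}
For almost every $z$, the two factors on the right are the Fourier coefficients of
two measures. If $S,T\in\D$, both factors tend to zero in $L^1$, and Wiener's
lemma shows at once that the measures are atomless. Complex operators are handled
directly, and the case $T=\Id$ constructs $\sigma$.

The remaining ingredients have earlier sources. The representation of operators
on $L^1$ by random measures is classical; see Kalton \cite{Kal}. Ghoussoub and
Talagrand \cite{GT} studied the Fourier coefficients of those measures in
connection with the Dunford--Pettis property. Independent sets carrying Rajchman
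measures are due to Rudin \cite{Rud} on the circle and to Varopoulos \cite{Var}
on more general groups. Ghandehari \cite{Gh} used them to rule out approximate
identities in Rajchman algebras. The routine steps in Sections~\ref{sec:prelim}
and~\ref{sec:square} follow \cite{Nas}, and we prove them again.

Section~\ref{sec:prelim} collects standard facts about measures. The new argument
is in Section~\ref{sec:symbol}, and both theorems are deduced in
Section~\ref{sec:square}. The existence of $P$ is quoted from the literature in
\cite{Nas}. It could be quoted here too, but we include a proof in
Section~\ref{sec:random}.

\section{Rajchman measures and independent sets}\label{sec:prelim}

We need only the following weak form of Wiener's lemma.

\begin{lemma}\label{lem:wiener}
If $\nu\in M(\T)$ and $\liminf_N\frac1N\sum_{n=1}^N|\widehat\nu(n)|=0$, then $\nu$
is atomless.
\end{lemma}
\begin{proof}
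For each $t\in\T$, bounded convergence gives
\[
 \frac1N\sum_{n=1}^N\widehat\nu(n)e_n(t)
 =\int_\T\frac1N\sum_{n=1}^Ne_n(t-s)\,d\nu(s)\longrightarrow\nu(\{t\}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rajchman}
If $\mu$ is Rajchman, then $g\mu$ is Rajchman for every $g\in L^1(|\mu|)$, and
$C_\mu\in\D$.
\end{lemma}
\begin{proof}
Multiplication by a character shifts the Fourier coefficients. This proves the
first claim for trigonometric polynomials $g$, and these are dense in
$L^1(|\mu|)$.

A weakly null sequence $(f_k)$ in $X$ is uniformly integrable. So for each
$\varepsilon>0$ it lies within $L^1$-distance $\varepsilon$ of a bounded subset of
$L^2$. The operator $C_\mu$ is compact on $L^2$, because
$C_\mu e_n=\widehat\mu(n)e_n$. Thus $(C_\mu f_k)$ is totally bounded in $X$. Being
weakly null, it tends to zero in norm.
\end{proof}

\begin{theorem}[Rudin]\label{thm:rudin}
The circle contains a compact, perfect, strongly independent set $P$ that carries
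a Rajchman probability.
\end{theorem}

We fix any such $P$ until Section~\ref{sec:random}.

\begin{lemma}\label{lem:thin}
If $\alpha,\beta\in M(\T)$ are atomless, then $(\alpha*\beta)|_P=0$. Also,
$m(P+P)=0$.
\end{lemma}
\begin{proof}
As $|\alpha*\beta|\leq|\alpha|*|\beta|$, we may assume $\alpha,\beta\geq0$. If
$p-p'=q-q'\ne0$ with $p,p',q,q'\in P$, independence forces $p=q$. Two different
translates of $P$ therefore share at most one point, which is $\beta$-null. Hence
$\sum_{x\in\T}\beta(P-x)\leq\|\beta\|$, and $\beta(P-x)$ is nonzero for only
countably many $x$. Since $\alpha$ is atomless,
$(\alpha*\beta)(P)=\int\beta(P-x)\,d\alpha(x)=0$.

By independence, the group generated by $P$ is free abelian, so it contains no
nonzero element of $\mathbb Q/\Z$. The compact set $P+P$ thus has infinitely many
disjoint translates, and must be $m$-null.
\end{proof}

\section{The symbol of a product}\label{sec:symbol}

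Write $\langle f,g\rangle=\int fg\,dm$, and take adjoints $S^*:L^\infty\to L^\infty$
with respect to this bilinear pairing. Given $S$ and $T$, we fix Borel
representatives of the countably many functions $S^*e_{-n}$ and $Te_n$.

\begin{lemma}\label{lem:measures}
Let $S,T\in\B(X)$. There is a function $h\geq0$ with $\int h\,dm\leq\|T\|$ such
that, for almost every $z\in\T$, there are $\alpha_z,\beta_z\in M(\T)$ with
$\|\alpha_z\|\leq\|S\|$, $\|\beta_z\|\leq h(z)$ and
\[
 \widehat{\alpha_z}(n)=(S^*e_{-n})(z),\qquad
 \widehat{\beta_z}(n)=(Te_n)(z)\qquad(n\in\Z).
\]
If $S,T\in\D$, then $\alpha_z$ and $\beta_z$ are atomless for almost every $z$.
\end{lemma}
\begin{proof}
A finite-rank operator $Af=\sum_j\langle f,g_j\rangle f_j$ on $X$, with
$g_j\in L^\infty$ and $f_j\in X$, satisfies
\begin{equation}\label{eq:column}
 \Bigl\|\sum_jg_j(y)f_j\Bigr\|_1\leq\|A\|\qquad\text{for almost every }y.
\end{equation}
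Indeed, apply $A$ to $1_I/m(I)$ and let the arc $I$ shrink to a common Lebesgue
point of the $g_j$.

Let $w_N(n)=\max(0,1-|n|/N)$. The Fej\'er operator
$F_Nf=\sum_nw_N(n)\langle f,e_{-n}\rangle e_n$ is a contraction on $X$. Consider
the trigonometric polynomials
\[
 a_{N,z}=\sum_nw_N(n)(S^*e_{-n})(z)\,e_n,\qquad
 b_{N,z}=\sum_nw_N(n)(Te_n)(z)\,e_n.
\]
Applying \eqref{eq:column} to $F_NS$ and to $TF_N$ gives, respectively,
\[
 \|a_{N,z}\|_1\leq\|S\|\quad\text{for a.e. }z,\qquad
 \int_\T|b_{N,z}(-y)|\,dm(z)\leq\|T\|\quad\text{for a.e. }y.
\]
Integrate the second inequality in $y$. By Fatou's lemma,
$h(z)=\liminf_N\|b_{N,z}\|_1$ has integral at most $\|T\|$. For almost every $z$,
let $\alpha_z$ be a weak-star cluster point of $(a_{N,z}m)_N$, and let $\beta_z$ be
one of $(b_{N,z}m)_N$ along a subsequence on which $\|b_{N,z}\|_1\to h(z)<\infty$.
These measures obey the norm bounds, and they have the required coefficients
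because $w_N(n)\to1$.

Now let $S,T\in\D$. The characters are weakly null in $X$, so $\|Te_n\|_1\to0$.
Next choose $g_n$ with $|g_n|\leq1$ and
\[
 \|S^*e_{-n}\|_1=\langle g_n,S^*e_{-n}\rangle=\widehat{Sg_n}(n).
\]
Every subsequence of $(g_n)$ has a further subsequence converging weakly in $L^2$,
hence weakly in $X$. So $\{Sg_n\}$ is relatively norm-compact in $X$. The
Riemann--Lebesgue lemma holds uniformly on compact sets, whence
$\|S^*e_{-n}\|_1\to0$. Fatou's lemma now yields
\[
 \int_\T\liminf_N\frac1N\sum_{n=1}^N
 \bigl(|\widehat{\alpha_z}(n)|+|\widehat{\beta_z}(n)|\bigr)\,dm(z)
 \leq\lim_N\frac1N\sum_{n=1}^N\bigl(\|S^*e_{-n}\|_1+\|Te_n\|_1\bigr)=0.
\]
The integrand vanishes almost everywhere, and Lemma~\ref{lem:wiener} applies.
\end{proof}

\begin{proposition}\label{prop:symbol}
The formula
\[
 \widehat{\sigma(W)}(n)=\langle We_n,e_{-n}\rangle\qquad(n\in\Z)
\]
defines a linear contraction $\sigma:\B(X)\to M(\T)$, and $\sigma(ST)|_P=0$ for
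all $S,T\in\D$.
\end{proposition}
\begin{proof}
Let $S,T\in\B(X)$, and take $\alpha_z,\beta_z,h$ from Lemma~\ref{lem:measures}.
For $f\in C(\T)$, the function $z\mapsto\int f\,d(\alpha_z*\beta_z)$ is bounded in
modulus by $\|f\|_\infty\|S\|h$. It is measurable when $f$ is a trigonometric
polynomial, and hence for all $f$ by uniform approximation. Therefore
\begin{equation}\label{eq:product}
 \int_\T f\,d\rho=\int_\T\Bigl(\int_\T f\,d(\alpha_z*\beta_z)\Bigr)dm(z)
 \qquad(f\in C(\T))
\end{equation}
defines a measure $\rho$ with $\|\rho\|\leq\|S\|\|T\|$. Taking $f=e_{-n}$ and using
\eqref{eq:identity}, we get $\widehat\rho(n)=\langle STe_n,e_{-n}\rangle$. The case
$T=\Id$ shows that $\sigma(S)$ exists and has norm at most $\|S\|$. A measure is
determined by its Fourier coefficients, so $\sigma$ is linear, and in general
$\rho=\sigma(ST)$.

Suppose $S,T\in\D$. Apply \eqref{eq:product} to the continuous functions
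$f\cdot\max(0,1-k\dist(\cdot,P))$, which converge boundedly to $f1_P$ as
$k\to\infty$. By dominated convergence,
\[
 \int_Pf\,d\sigma(ST)=\int_\T\Bigl(\int_Pf\,d(\alpha_z*\beta_z)\Bigr)dm(z)
 \qquad(f\in C(\T)).
\]
The inner integral is zero for almost every $z$, by Lemmas~\ref{lem:measures}
and~\ref{lem:thin}.
\end{proof}

\section{The square ideal and its quotient}\label{sec:square}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
The first assertion is Theorem~\ref{thm:rudin}. If $W\in\D$, then
$|\widehat{\sigma(W)}(n)|\leq\|We_n\|_1\to0$, so $\sigma(W)|_P\in M_0(P)$ by
Lemma~\ref{lem:rajchman}. That lemma and Proposition~\ref{prop:symbol} give two
well-defined linear contractions
\[
 M_0(P)\longrightarrow\D/\I_2\longrightarrow M_0(P),\qquad
 \mu\mapsto C_\mu+\I_2,\quad W+\I_2\mapsto\sigma(W)|_P.
\]
Their composition is the identity, since $\sigma(C_\mu)=\mu$. A contraction with a
contractive left inverse is an isometry with contractively complemented range.
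This proves (i) and (iii), and shows that $\I_2\ne\D$.

Fix a Rajchman probability $\mu$ on $P$. It is atomless by Lemma~\ref{lem:wiener},
so $L^1(\mu)$ is isometric to $L^1[0,1]$. By Lemma~\ref{lem:rajchman},
$g\mapsto g\mu$ is a contraction of $L^1(\mu)$ into $M_0(P)$. It has a contractive
left inverse, which sends a measure to the density of its absolutely continuous
part with respect to $\mu$. With (iii), this proves (iv).

It remains to compare $\G$ with $\I_2$. Write $G\in\G$ as $AB$, where
$B:X\to\ell^1$ and $A:\ell^1\to X$. Since $\ell^1$ is complemented in $X$, there
are $U:\ell^1\to X$ and $V:X\to\ell^1$ with $VU=\Id$. Then $G=(AV)(UB)$, and both
factors lie in $\D$ by the Schur property of $\ell^1$. Thus $\G\subseteq\I_2$.

Finally, the function representing $G$ can be viewed as a kernel
$k\in L^1(\T^2)$, and
\[
 \langle Ge_n,e_{-n}\rangle=\iint k(x,y)\,e_{-n}(x-y)\,dm(x)\,dm(y).
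\]
So $\sigma(G)$ is absolutely continuous, with density
$t\mapsto\int k(y+t,y)\,dm(y)$. In contrast, $\sigma(C_\mu^2)=\mu*\mu$ is a
probability carried by the $m$-null set $P+P$. Hence $C_\mu^2\in\I_2\setminus\G$,
which completes (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ai}]
Let $R=C_\mu$ for a Rajchman probability $\mu$ on $P$. Then $R\in\D$ is positive,
and $1=\dist(R,\I_2)\leq\|R\|\leq1$. For $T\in\D$, both $RT$ and $TR$ lie in
$\I_2$, so both are at distance at least one from $R$.
\end{proof}

\section{A random independent set}\label{sec:random}

We obtain $P$ as a random image of the Cantor set, a method that goes back to
Kahane's work on Brownian images \cite{Kah}. We use Hoeffding's inequality
\cite{Hoe}: the average of $M$ independent random variables with values in
$[-1,1]$ differs from its expectation by more than $t$ with probability at most
$2\exp(-Mt^2/2)$.

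\begin{proof}[Proof of Theorem~\ref{thm:rudin}]
Give $\Omega=\{0,1\}^{\mathbb N}$ the fair coin-tossing measure, and write
$\omega|k$ for the first $k$ digits of $\omega$. Let $\xi_v$, indexed by the
nonempty finite binary words $v$, be independent and uniform on $[0,1]$. Put
\[
 \varphi(\omega)=\sum_{k\geq1}\frac{\xi_{\omega|k}}{k!}.
\]
The function $\varphi$ is jointly continuous in $\omega$ and $(\xi_v)$, and it
varies by at most $1/k!$ when $\omega|k$ and $(\xi_v)$ are fixed. Let
$P\subseteq\T$ and $\mu$ be the images of $\Omega$ and of its measure under
$\varphi$ modulo $1$. We show that almost every choice of $(\xi_v)$ works.

Fix distinct words $v_1,\dots,v_r$ of a common length $l$ and nonzero integers
$n_1,\dots,n_r$. For each $k\geq l$, the set
\[
 K=\Bigl\{\sum_jn_j\varphi(\omega_j):\ \omega_j|l=v_j\text{ for all }j\Bigr\}
\]
is covered by $2^{rk}$ intervals of length $\sum_j|n_j|/k!$. It is therefore
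Lebesgue null. When all variables other than $\xi_{v_1}$ are frozen, $K$ is the
translate of a fixed null set by $n_1\xi_{v_1}/l!$. The event
$K\cap\Z\ne\emptyset$ is closed, by compactness of $\Omega$, and Fubini's theorem
shows that it has probability zero. There are only countably many such events.
So almost surely $\sum_jn_j\varphi(\omega_j)\notin\Z$ for all distinct
$\omega_1,\dots,\omega_r$ and all nonzero integers $n_1,\dots,n_r$. Then $P$ is
strongly independent. Moreover $\varphi$ is injective modulo $1$, so $P$ is
homeomorphic to $\Omega$, and thus compact and perfect.

Now let $k\cdot k!\leq|n|<(k+1)\cdot(k+1)!$, and freeze all $\xi_v$ for which the
length $|v|$ differs from $k$. Splitting $\Omega$ according to $\omega|k$ gives
\[
 \widehat\mu(n)=2^{-k}\sum_{|v|=k}c_v\exp(-2\pi in\xi_v/k!),
\]
with constants $|c_v|\leq1$. The summands are independent, and the expectation of
each has modulus at most $k!/(\pi|n|)\leq1/k$. Hoeffding's inequality with $t=1/k$,
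applied to the real and imaginary parts, gives
\[
 \mathbb P\bigl(|\widehat\mu(n)|>3/k\bigr)\leq4\exp(-2^{k-1}/k^2).
\]
At most $2(k+2)!$ integers $n$ correspond to each $k$, so these probabilities are
summable over $n\ne0$. By the Borel--Cantelli lemma, $\mu$ is almost surely
Rajchman.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bou} J. Bourgain,
\emph{Dunford--Pettis operators on $L^1$ and the Radon--Nikod\'ym property},
Israel J. Math. \textbf{37} (1980), 34--47.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr.,
\emph{Vector measures}, Mathematical Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Gh} M. Ghandehari,
\emph{Amenability properties of Rajchman algebras},
Indiana Univ. Math. J. \textbf{61} (2012); arXiv:1102.2667.

\bibitem{GT} N. Ghoussoub and M. Talagrand,
\emph{A noncompletely continuous operator on $L_1(G)$ whose random Fourier
transform is in $c_0(\hat G)$},
Proc. Amer. Math. Soc. \textbf{92} (1984), 229--232.

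\bibitem{Hoe} W. Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{JPS} W. B. Johnson, G. Pisier and G. Schechtman,
\emph{Ideals in $L(L_1)$},
Math. Ann. \textbf{376} (2020), 693--705; arXiv:1811.06571.

\bibitem{JS} W. B. Johnson and G. Schechtman,
\emph{Approximate identities for ideals in $L(L^p)$};
their question is cited here as reported in \cite{Nas}.

\bibitem{Kah} J.-P. Kahane,
\emph{Some random series of functions}, 2nd ed.,
Cambridge University Press, 1985.

\bibitem{Kal} N. J. Kalton,
\emph{The endomorphisms of $L_p$ $(0\leq p\leq1)$},
Indiana Univ. Math. J. \textbf{27} (1978), 353--381.

\bibitem{Nas} A. Nasseri,
\emph{Large ideals in $\B(L^1(0,1))$}, arXiv:2609.18348 (2026).

\bibitem{Rud} W. Rudin,
\emph{Fourier--Stieltjes transforms of measures on independent sets},
Bull. Amer. Math. Soc. \textbf{66} (1960), 199--202.

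\bibitem{Var} N. Th. Varopoulos,
\emph{Sets of multiplicity in locally compact abelian groups},
Ann. Inst. Fourier (Grenoble) \textbf{16} (1966), 123--158.

\end{thebibliography}
\end{document}
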